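\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Skew Hadamard matrices]{Skew Hadamard matrices of orders $3q^2+1$ and $2(m^2+1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We construct a skew Hadamard matrix of order $3q^2+1$ for every power
$q$ of a prime congruent to $5$ modulo $8$, and one of order
$2(m^2+1)$ for every product $m$ of such primes. The second family
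comes from difference families in abelian groups of order $m^2$. For
square orders, it removes the prime power hypothesis from a theorem of
Szekeres, Whiteman, Momihara and Xiang. We also construct a symmetric
regular Hadamard matrix of order $4q^2$ for every prime power
$q\equiv 3 \bmod 8$. The proofs use the Fourier transform of a
character of order $8$ of $\F_{q^2}$ and a product theorem which
combines fields of different characteristics.
\end{abstract}
\maketitle

\section{Introduction}

We prove the existence of skew Hadamard matrices for two new infinite
families of orders. Seberry conjectured that such a matrix exists in
every order divisible by $4$, see \cite[Problem 1]{survey}. Since a
skew Hadamard matrix of order $n$ yields one of order $2n$, the
conjecture is a statement about the orders congruent to $4$ modulo $8$.
R.~Paley \cite{Paley} obtained the orders $q+1$ for prime powers
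$q\equiv3\bmod4$. For primes $p\equiv 5\bmod 8$, the orders $2(p^a+1)$
were obtained by G.~Szekeres \cite{Sz1} for odd $a$, by Szekeres
\cite{Sz2} and A.~L.~Whiteman \cite{Wh} for $a\equiv2\bmod4$, and by
K.~Momihara and Q.~Xiang \cite{MX} for all $a$. Recently K.~Kumar
added the orders $3(q+1)$ for prime powers $q\equiv3\bmod4$, see
\cite[Theorem 16]{survey}. The constructions known in December 2026
are collected in \cite[Tables 1 and 2]{survey}, and the three families
of this paper are not among them. The conjecture itself remains open:
we establish it only for the orders in Theorems \ref{theorem A} and
\ref{theorem B}.
\par

We use the following terminology. A \emph{Hadamard matrix} of order $n$
is an $n\times n$ matrix $H$ with entries $\pm1$ such that $HH^T=nI$.
It is \emph{skew} if $H+H^T=2I$, and \emph{regular} if all its row sums
are equal. Write $\mu_4=\{\pm1,\pm i\}$. A \emph{quaternary conference
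matrix} of order $n$ is an $n\times n$ matrix $Q$ with zero diagonal
and all other entries in $\mu_4$, such that $QQ^*=(n-1)I$. A subset $D$
of an abelian group $V$ is \emph{skew} if $V$ is the disjoint union of
$D$, $-D$ and $\{0\}$.

\begin{theorem}\label{theorem A}
Let $p\equiv5\bmod8$ be a prime and let $q=p^r$ with $r\geq1$. Then
there is a skew Hadamard matrix of order $3q^2+1$.
\end{theorem}

By \cite{RB}, this says that there is a doubly regular tournament on
$3q^2$ vertices. One may view it as a skew counterpart of R.~Mathon's
symmetric conference matrices \cite{Mathon}. Mathon joins $q+2$ affine
planes of order $q$, whereas we join three, however large $q$ is.
\par

In the next theorem the number of distinct prime factors is arbitrary.

\begin{theorem}\label{theorem B}
Let $m=p_1\cdots p_r$, where $r\geq1$ and $p_1,\ldots,p_r$ are primes
congruent to $5$ modulo $8$, not necessarily distinct. Put
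$V=(\Z/p_1\Z)^2\times\cdots\times(\Z/p_r\Z)^2$. Then there exist
\begin{enumerate}
\item two skew subsets $D_1$, $D_2$ of $V$ such that each nonzero
element of $V$ occurs $(m^2-3)/2$ times in total as a difference of two
elements of $D_1$ or of two elements of $D_2$;
\item a quaternary conference matrix $Q$ of order $m^2+1$ with
$Q^T=-Q$;
\item a skew Hadamard matrix of order $2(m^2+1)$.
\end{enumerate}
\end{theorem}

When $m$ is a prime power, the orders in (3) are those of
\cite{Sz2,Wh,MX}. These form a vanishing proportion of the family: by a
classical theorem of Landau, the number of admissible $m\leq x$ has
order of magnitude $x/(\log x)^{3/4}$.
\par

Both theorems are deduced from the existence of certain $2\times2$
matrix valued functions, which we call split systems. Away from the
origin, such a function has a single nonzero row and its Fourier
transform has a single nonzero column. Split systems on two groups can
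be multiplied (\S3), and a character of order $8$ gives a split system
on $\F_{q^2}$ when $q\equiv5\bmod8$ (\S4). No Gauss sum has to be
evaluated, because equivariance determines the Fourier transforms up to
a constant and Plancherel's formula gives its modulus. The closest
precedents for the product step are R.~Turyn's composition of
Williamson matrices \cite{Turyn} and J.~Polhill's product of partial
difference sets \cite{Polhill}. The use of lines together with
cyclotomic classes of $\F_{q^2}$ goes back to M.~Xia and G.~Liu
\cite{XL1,XL2}, see also \cite{LMS}.
\par

For $q\equiv3\bmod8$ the same character leads to symmetric matrices.

\begin{theorem}\label{theorem C}
For every prime power $q\equiv3\bmod8$ there is a symmetric regular
Hadamard matrix of order $4q^2$.
\end{theorem}

Regular Hadamard matrices of these orders are known \cite{XL2,XXS}, and
what we add is the symmetry. Symmetric regular Hadamard matrices of
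order $4n^4$, $n$ odd, are due to M.~Muzychuk and Q.~Xiang \cite{MuX}.
A symmetric Hadamard matrix of order $4q^2$ was known to exist if there
is a Hadamard matrix of order $(q^2-1)/2$, see
\cite[Theorem 17]{survey}.

\begin{remark}
All orders in Theorem \ref{theorem A} and Theorem \ref{theorem B}(3)
are congruent to $4$ modulo $24$. So none of them is twice a multiple
of $4$, a multiple of $3$, or one more than a prime. Theorem
\ref{theorem A} begins with the orders $76$, $508$, $1876$, $2524$,
$4108$, $8428$, $11164$. The first order in Theorem \ref{theorem B}(3)
for which $m$ is not a prime power is $8452$. Several of the small
orders were already known, from other families or from computer
searches \cite{survey}.
\end{remark}

\section{Preliminaries on Fourier transforms}\label{section prelim}

Let $V$ be an abelian group of odd order $N$, equipped with a perfect
pairing $\langle\cdot,\cdot\rangle:V\times V\to\C^\times$. For
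$f:V\to\C$ put
\[
\wh f(y)=N^{-1/2}\sum_{x\in V}f(x)\langle x,y\rangle .
\]
Plancherel's formula reads $\sum_y|\wh f(y)|^2=\sum_x|f(x)|^2$. Matrix
valued functions are transformed entry by entry. A product of two
groups carries the product pairing, so that the transform of
$(f\otimes f')(x,x')=f(x)f'(x')$ is $\wh f\otimes\wh{f'}$. We write
$1_S$ for the characteristic function of a set $S$.

Let $[f]$ be the matrix $(f(x-x'))_{x,x'\in V}$. The vectors
$v_y=(\langle x,y\rangle^{-1})_{x\in V}$, $y\in V$, form an orthogonal
basis of $\C^V$, and
\begin{equation}\label{eigen}
[f]\,v_y=\sqrt N\,\wh f(y)\,v_y .
\end{equation}
In particular the matrices $[f]$ commute with each other, and $[f]^*$
has the complex conjugate eigenvalue on each $v_y$. The all-ones matrix
$J$ has eigenvalue $N$ on the all-ones column $\one=v_0$ and eigenvalue
$0$ on the other $v_y$.

For an automorphism $\gamma$ of $V$, let $\gamma^\vee$ be the
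automorphism with
$\langle\gamma x,\gamma^\vee y\rangle=\langle x,y\rangle$ for all $x$
and $y$. Let $\Gamma$ be the permutation matrix with
$(\Gamma v)(x)=v(\gamma x)$. Then
\begin{equation}\label{equiv}
\wh{f\circ\gamma}=\wh f\circ\gamma^\vee,\qquad
\Gamma[f]\Gamma^T=[f\circ\gamma],\qquad
\Gamma^T[f]\Gamma=[f\circ\gamma^{-1}].
\end{equation}
Call $f$ \emph{even} if $f(-x)=f(x)$ and \emph{odd} if $f(-x)=-f(x)$.

\begin{lemma}\label{parity}
\begin{enumerate}
\item If $h$ is even, then $\wh{\re h}=\re\wh h$. The transform of a
real even function is real, and that of a real odd function is purely
imaginary.
\item Let $w$ be odd with values in $\mu_4\cup\{0\}$, and write
$(1+i)w=a+ib$ with $a$ and $b$ real. Then $a$ and $b$ are odd, they
take the values $\pm1$ on the support of $w$ and vanish elsewhere, and
\[
|\wh a|^2+|\wh b|^2=2|\wh w|^2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\wh f$ has the same parity as $f$, and the transform of
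$\overline f$ at $y$ is the complex conjugate of $\wh f(-y)$. This
gives (1). The values of $a$ and $b$ are read off from
$(1+i)\mu_4=\{\pm1\pm i\}$. By (1), $\wh a$ is purely imaginary and
$i\wh b$ is real, so
$|\wh a|^2+|\wh b|^2=|\wh a+i\wh b|^2=2|\wh w|^2$.
\end{proof}

\section{A product theorem for split systems}\label{section product}

The functions used below vanish only at the origin. The tensor product
of two such functions vanishes on both coordinate subgroups, so this
property is lost in products. It can be kept by passing to matrix
valued functions which equal the identity at the origin.

\begin{definition}\label{def split}
A \emph{split system} on $V$ consists of two partitions
\[
V\setminus\{0\}=S_0\sqcup S_1=T_0\sqcup T_1
\]
and a matrix $M=(f_{jk})_{j,k\in\{0,1\}}$ of functions $V\to\C$ such
that
\begin{enumerate}
\item[(S1)] $M(0)=\wh M(0)=I$;
\item[(S2)] for $x\in S_j$, both entries in row $j$ of $M(x)$ lie in
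$\mu_4$, and the other row is zero;
\item[(S3)] for $y\in T_k$, both entries in column $k$ of $\wh M(y)$
have modulus $1$, and the other column is zero;
\item[(S4)] $f_{00}$ and $f_{11}$ are even, and $f_{01}$ and $f_{10}$
are odd.
\end{enumerate}
Let $\alpha\in\C$ have modulus $1$. Call the system \emph{real of phase
$\alpha$} if $f_{00}$ and $f_{11}$ are real valued and $\wh f_{01}$ and
$\wh f_{10}$ take their values in $\alpha\mu_4\cup\{0\}$. Call an
automorphism $\gamma$ of $V$ an \emph{exchange} if $\gamma$
interchanges $S_0$ and $S_1$, and $\gamma^\vee$ interchanges $T_0$ and
$T_1$.
\end{definition}

Thus $f_{jj}$ has support $S_j\cup\{0\}$ and $\wh f_{jj}$ has support
$T_j\cup\{0\}$. For $j\neq k$, the function $f_{jk}$ has support $S_j$
and $\wh f_{jk}$ has support $T_k$.

\begin{prop}\label{product}
Let $M$ and $M'$ be split systems on $V$ and $V'$. Then the matrix
product $M''(x,x')=M(x)M'(x')$ is a split system on $V\times V'$, with
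the partitions
\begin{equation}\label{partitions}
S_j''=(S_j\times V')\cup(\{0\}\times S_j'),\qquad
T_k''=(V\times T_k')\cup(T_k\times\{0\}).
\end{equation}
\end{prop}

\begin{proof}
We have $\wh{M''}(y,y')=\wh M(y)\wh{M'}(y')$, so (S1) holds. Condition
(S4) for $M$ says that $M(-x)=EM(x)E$ with $E=\mathrm{diag}(1,-1)$, and
this is preserved under products.

For (S2), let $(x,x')\in S_j''$. If $x=0$ or $x'=0$, one of the two
factors is $I$ and the other has the required form. Otherwise
$x\in S_j$ and $x'\in S_l'$ for some $l$. Then row $j$ of $M(x)M'(x')$
is $f_{jl}(x)$ times row $l$ of $M'(x')$, and the other row is zero.

For (S3), let $(y,y')\in T_k''$. If $y=0$ or $y'=0$, one of the factors
is again $I$. Otherwise $y'\in T_k'$ and $y\in T_l$ for some $l$. Then
column $k$ of $\wh M(y)\wh{M'}(y')$ is $\wh{f'_{lk}}(y')$ times column
$l$ of $\wh M(y)$, and the other column is zero.
\end{proof}

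The product of two real systems need not be real. When the phases
agree, it can be made real by changing one term in each diagonal entry.

\begin{prop}\label{real product}
If $V$ and $V'$ each have a real split system of phase $\alpha$ with an
exchange, then so does $V\times V'$.
\end{prop}

\begin{proof}
Let $M''$ be as in Proposition \ref{product} and let
$\{j,k\}=\{0,1\}$. Then
\begin{align}
f_{jk}''&=f_{jj}\otimes f_{jk}'+f_{jk}\otimes f_{kk}',\label{offdiag}\\
f_{jj}''&=f_{jj}\otimes f_{jj}'+f_{jk}\otimes f_{kj}'.\label{diag}
\end{align}
By Lemma \ref{parity}(1), the transforms of $f_{jj}$ and $f_{kk}'$ take
only the values $0$ and $\pm1$. The transforms of the two terms in
\eqref{offdiag} have the disjoint supports
$(T_j\cup\{0\})\times T_k'$ and $T_k\times(T_k'\cup\{0\})$. Hence the
transform of $f_{jk}''$ has its values in $\alpha\mu_4\cup\{0\}$.

The first term in \eqref{diag} is real. It has support
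$(S_j\cup\{0\})\times(S_j'\cup\{0\})$, and its transform has support
$(T_j\cup\{0\})\times(T_j'\cup\{0\})$. For the second term the
corresponding sets are $S_j\times S_k'$ and $T_k\times T_j'$, and they
are disjoint from those of the first term. Put
\[
h_j=f_{jk}\otimes\overline{f_{kj}'} .
\]
This function is even, takes values in $\mu_4$ on $S_j\times S_k'$, and
vanishes elsewhere. Since $f_{kj}'$ is odd,
\[
\wh h_j(y,y')=-\wh f_{jk}(y)\,\overline{\wh{f_{kj}'}(y')}.
\]
This lies in $\alpha\overline\alpha\mu_4=\mu_4$ on $T_k\times T_j'$ and
is zero elsewhere. By Lemma \ref{parity}(1), the real even function
$\re((1+i)h_j)$ has transform $\re((1+i)\wh h_j)$. The function is
$\pm1$ on $S_j\times S_k'$, its transform is $\pm1$ on
$T_k\times T_j'$, and both vanish outside these sets. We may therefore
replace the second term of \eqref{diag} by $\re((1+i)h_j)$, for
$j=0,1$, without affecting (S1)--(S4). The resulting system is real of
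phase $\alpha$.

Finally, if $\gamma$ and $\gamma'$ are exchanges, then
\eqref{partitions} shows that $\gamma\times\gamma'$ is an exchange.
\end{proof}

\section{Fourier transforms of characters of order eight}\label{section octic}

In this section $q\equiv\pm3\bmod8$ is a prime power and $V=\F_{q^2}$.
Fix a generator $g$ of $\F_{q^2}^\times$ and put
$\vartheta=g^{(q+1)/2}$, so that $\vartheta^q=-\vartheta$. Then
\[
\omega(x,y)=(x^qy-xy^q)/\vartheta
\]
is a nondegenerate alternating $\F_q$-bilinear form on $V$ with values
in $\F_q$. We use the pairing $\langle x,y\rangle=\psi(\omega(x,y))$,
where $\psi$ is a nontrivial additive character of $\F_q$. For
$c\in\F_{q^2}^\times$ one has
$\omega(cx,c^{-q}y)=\omega(x^q,-y^q)=\omega(x,y)$. Writing
$f^c(x)=f(cx)$ and $f^\sigma(x)=f(x^q)$, we get from \eqref{equiv} that
\begin{equation}\label{equiv field}
\wh{f^c}(y)=\wh f(c^{-q}y),\qquad \wh{f^\sigma}(y)=\wh f(-y^q).
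\end{equation}

Put $\zeta=e^{2\pi i/8}$. Let $\theta$ be the multiplicative character
with $\theta(g)=\zeta$, and extend it and its powers by zero at $0$.
Since $(q^2-1)/8$ is odd, $\theta(-1)=-1$. By a \emph{line} we mean a
one-dimensional $\F_q$-subspace of $V$. The $q+1$ lines are spanned by
$1,g,\ldots,g^q$.

\begin{lemma}\label{lines}
Let $\mathcal L$ be a set of lines and let
$\varepsilon:\mathcal L\to\{\pm1\}$ have sum $1$. Then
$e=\sum_{L\in\mathcal L}\varepsilon(L)1_L$ is real and even, equals
$\pm1$ on the union of the lines in $\mathcal L$, and vanishes
elsewhere. Moreover $e(0)=1$ and $\wh e=e$.
\end{lemma}

\begin{proof}
Distinct lines meet only in $0$. Each line $L$ is its own orthogonal
complement for $\omega$ and has $q=\sqrt N$ elements, so
$\wh{1_L}=1_L$.
\end{proof}

\begin{prop}\label{five}
If $q\equiv5\bmod8$, then $\F_{q^2}$ has a real split system with an
exchange.
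\end{prop}

\begin{proof}
For $j=0,1$ put $S_j=T_j=\{x:\theta(x)^4=(-1)^j\}$. These are the
nonzero squares and the nonsquares of $\F_{q^2}$. Since
$\F_q^\times\subset S_0$, each set $S_j\cup\{0\}$ is a union of
$(q+1)/2$ lines. This number is odd, so Lemma \ref{lines} gives a real
even function $f_{jj}=\wh f_{jj}$ which is $\pm1$ on $S_j$, is $1$ at
$0$, and vanishes elsewhere. Put
\[
f_{01}=\theta\,1_{S_0}=\tfrac12(\theta+\theta^5),\qquad
f_{10}=\zeta\,\theta\,1_{S_1}=\tfrac{\zeta}{2}(\theta-\theta^5).
\]
The character $\theta$ is odd, and it takes values in $\mu_4$ on $S_0$
and in $\zeta\mu_4$ on $S_1$. Hence (S1), (S2) and (S4) hold.

Let $\lambda=\wh\theta(1)$. The first formula in \eqref{equiv field}
gives $\wh\theta(c^{-q})=\theta(c)\lambda$. Taking $c=y^{-q}$, we find
$\wh\theta(y)=\lambda\theta(y)^{-q}=\lambda\theta(y)^3$ for $y\neq0$.
Also $\wh\theta(0)=0$, so Plancherel's formula shows that
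$|\lambda|=1$. Since $\theta^5=\theta^\sigma$, the second formula in
\eqref{equiv field} gives
\[
\wh{\theta^5}(y)=\lambda\,\theta(-y^q)^3=-\lambda\,\theta(y)^7 .
\]
Consequently
\begin{align*}
\wh f_{01}&=\tfrac\lambda2(\theta^3-\theta^7)=\lambda\,\theta^3\,1_{T_1},\\
\wh f_{10}&=\tfrac{\zeta\lambda}2(\theta^3+\theta^7)
=\zeta\lambda\,\theta^3\,1_{T_0}.
\end{align*}
This proves (S3) and shows that the system is real of phase
$\zeta\lambda$. If $\gamma$ is multiplication by $g$, then
$\gamma^\vee$ is multiplication by $g^{-q}$. Both elements are
nonsquares, so $\gamma$ is an exchange.
\end{proof}

For $q\equiv3\bmod8$ we use four functions of the kind constructed in
\cite{XL2,XXS}. We need them to be compatible with $\sigma$, and
therefore give the construction in full.

\begin{prop}\label{three}
If $q\equiv3\bmod8$, there are functions
$u_0,u_1,u_2,u_3:\F_{q^2}\to\{\pm1\}$ with $\wh u_j(0)=1$ and
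$\sum_{j}|\wh u_j(y)|^2=4$ for all $y$, such that
\[
u_0^\sigma=u_0,\qquad u_1^\sigma=u_3,\qquad u_2^\sigma(x)=u_2(-x).
\]
\end{prop}

\begin{proof}
For $j\in\Z/8\Z$ let $o_j(x)$ be $1$ if $\theta(x)=\zeta^j$, be $-1$ if
$\theta(x)=-\zeta^j$, and be $0$ otherwise. Then $o_j$ is real and odd,
$o_{j+4}=-o_j$, and $o_j(gx)=o_{j-1}(x)$. By \eqref{equiv field} the
function $\sum_{j=0}^3|\wh o_j|^2$ is invariant under multiplication by
the generator $g^{-q}$, so it is constant on $\F_{q^2}^\times$. It
vanishes at $0$, and by Plancherel's formula its sum is $q^2-1$. Hence
\begin{equation}\label{sum o}
\sum_{j=0}^3|\wh o_j(y)|^2=1\qquad(y\neq0).
\end{equation}
From $\theta(x^q)=\theta(x)^3$ we get $o_j^\sigma=o_{3j}$. In
particular $o_0^\sigma=o_0$, $o_1^\sigma=o_3$ and $o_2^\sigma=-o_2$.

As $q+1\equiv4\bmod8$, the character $\theta$ takes the values $\pm1$
on $\F_q^\times$. So the supports of $o_0,\ldots,o_3$ divide the lines
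into four classes of $(q+1)/4$ lines each. Let $\mathcal L_j$ be the
set of lines on which $o_j$ vanishes. It has the odd cardinality
$3(q+1)/4$. The involution $x\mapsto x^q$ interchanges $\mathcal L_1$
and $\mathcal L_3$, and it preserves $\mathcal L_0$ and $\mathcal L_2$.
It fixes exactly two lines, namely $\F_q$, on which $o_0$ is not zero,
and $\vartheta\F_q$, on which $o_2$ is not zero. Thus each of
$\mathcal L_0$ and $\mathcal L_2$ consists of one fixed line and a
number of interchanged pairs.

On each of these two sets we choose invariant signs with sum $1$. If
the number of pairs is even, give the fixed line the sign $1$ and let
the pairs contribute $0$. If it is odd, give the fixed line the sign
$-1$ and let the pairs contribute $2$. On $\mathcal L_1$ choose any
signs with sum $1$, and transport them to $\mathcal L_3$. Lemma
\ref{lines} now gives functions $e_0,\ldots,e_3$ with $e_0^\sigma=e_0$,
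$e_1^\sigma=e_3$ and $e_2^\sigma=e_2$.

Put $u_j=e_j+o_j$. These functions take the values $\pm1$, satisfy
$\wh u_j(0)=1$, and behave under $\sigma$ as required. By Lemma
\ref{parity}(1) we have $|\wh u_j|^2=e_j^2+|\wh o_j|^2$. For $y\neq0$
exactly three of the $e_j(y)$ are nonzero, so \eqref{sum o} gives
$\sum_j|\wh u_j(y)|^2=3+1=4$.
\end{proof}

\section{Applications to Hadamard matrices}\label{section applications}

\begin{proof}[Proof of Theorem \ref{theorem A}]
Let $V=(\F_{p^2})^r$, so that $N=q^2$. Take $r$ copies of one system
from Proposition \ref{five}. They have the same phase, so by
Proposition \ref{real product} there is a real split system $(f_{jk})$
on $V$ with an exchange $\gamma$. Let $\Gamma$ be the permutation
matrix of $\gamma$.

Put $e=f_{00}$ and write $(1+i)f_{10}=a+ib$ with $a$ and $b$ real. The
function $e$ is $\pm1$ on $S_0\cup\{0\}$, the odd functions $a$ and $b$
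are $\pm1$ on $S_1$, and all three vanish elsewhere. By Lemma
\ref{parity}, $\wh e$ is real, $\wh a$ is purely imaginary, and
\begin{equation}\label{spectra}
\wh e(0)=1,\qquad \wh e^{\,2}=1_{T_0\cup\{0\}},\qquad
|\wh a|^2+|\wh b|^2=2\cdot1_{T_0}.
\end{equation}
Define
\[
X=[e+a],\qquad B=[b],\qquad Y=X\Gamma,\qquad D=B-\Gamma^TB\Gamma .
\]
All entries of $Y$ are $\pm1$. We have $D=[b-b\circ\gamma^{-1}]$, and
$b\circ\gamma^{-1}$ has support $S_0$. Hence $D$ is skew-symmetric and
all its off-diagonal entries are $\pm1$.

We compute products from the eigenvalues \eqref{eigen}. By
\eqref{spectra}, $Bv_y=0$ unless $y\in T_0$, and $Xv_y=0$ unless
$y\in T_0\cup\{0\}$. Moreover $Xv_0=qv_0$. By \eqref{equiv}, the
conjugates of $B$ and $X$ by $\Gamma$ or $\Gamma^T$ are diagonal in the
same basis and have the same properties with $T_1$ in place of $T_0$.
Therefore
\begin{equation}\label{zero products}
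B(\Gamma^TB\Gamma)=X(\Gamma^TB\Gamma)=X(\Gamma B\Gamma^T)=0,\qquad
X(\Gamma X\Gamma^T)=J,
\end{equation}
and in each product the two factors commute. It follows that
\begin{align}
DY+YD&=BX\Gamma-(\Gamma^TB\Gamma)X\Gamma
      +X(\Gamma B\Gamma^T)\Gamma-XB\Gamma=0,\label{rel1}\\
Y^2&=X(\Gamma X\Gamma^T)\Gamma^2=J.\label{rel2}
\end{align}
The matrix $Z=XX^T+BB^T$ has eigenvalue
$N(\wh e(y)^2+|\wh a(y)|^2+|\wh b(y)|^2)$ on $v_y$. By \eqref{spectra}
this is $3N$ for $y\in T_0$, it is $N$ for $y=0$, and it is $0$ for
$y\in T_1$. For $\Gamma^TZ\Gamma$ the roles of $T_0$ and $T_1$ are
interchanged. By \eqref{zero products} and $B^T=-B$ we have
$DD^T=BB^T+\Gamma^TBB^T\Gamma$. Since $X^TX=XX^T$, we obtain
\begin{equation}\label{rel3}
DD^T+YY^T+Y^TY=Z+\Gamma^TZ\Gamma=3NI-J .
\end{equation}

Now consider the matrix of order $3N$
\[
W=\begin{pmatrix} D&Y&-Y^T\\ -Y^T&D&Y\\ Y&-Y^T&D\end{pmatrix}.
\]
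It is skew-symmetric and its off-diagonal entries are $\pm1$. Since
$D\one=0$ and $Y\one=Y^T\one=q\one$, its row sums are zero. By
\eqref{rel3}, each diagonal block of $WW^T$ equals $3NI-J$. By
\eqref{rel1} and \eqref{rel2}, the blocks of $WW^T$ in the positions
$(1,2)$, $(2,3)$ and $(3,1)$ equal
\[
-DY+YD^T-(Y^T)^2=-(DY+YD)-(Y^2)^T=-J,
\]
and the remaining blocks are their transposes. Thus $WW^T=3NI-J$, where
$I$ and $J$ now have order $3N$. The skew-symmetric matrix
\[
K=\begin{pmatrix}0&\one^T\\-\one&W\end{pmatrix}
\]
therefore satisfies $KK^T=3NI$, and $I+K$ is a skew Hadamard matrix of
order $3q^2+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem B}]
Identify $V$ with $\F_{p_1^2}\times\cdots\times\F_{p_r^2}$, so that
$N=m^2$. By Propositions \ref{five} and \ref{product} there is a split
system $(f_{jk})$ on $V$. The function $w=f_{01}+f_{10}$ is odd and
takes values in $\mu_4$ on $V\setminus\{0\}$. Its transform has modulus
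$1$ on $V\setminus\{0\}$ and vanishes at $0$. Hence, by \eqref{eigen},
\begin{equation}\label{core}
[w]^T=-[w],\qquad [w]\one=0,\qquad [w][w]^*=NI-J .
\end{equation}

Write $(1+i)w=a+ib$ with $a$ and $b$ real, and put $D_1=a^{-1}(1)$ and
$D_2=b^{-1}(1)$. By Lemma \ref{parity}(2) these sets are skew, and
$[a][a]^T+[b][b]^T=2(NI-J)$. We have $[1_{D_1}]=\frac12([a]+J-I)$ with
$[a]^T=-[a]$ and $[a]J=0$, and likewise for $D_2$. Therefore
\[
[1_{D_1}][1_{D_1}]^T+[1_{D_2}][1_{D_2}]^T
=\tfrac12(NI-J)+\tfrac12(J-I)^2=\tfrac{N+1}2\,I+\tfrac{N-3}2\,J,
\]
which is (1).

Statement (2) follows from \eqref{core} with
\[
Q=\begin{pmatrix}0&\one^T\\-\one&[w]\end{pmatrix}.
\]

The passage from (2) to (3) is standard. Write $(1+i)Q=F+iG$ with $F$
and $G$ real. Both are skew-symmetric with off-diagonal entries
$\pm1$. The real and imaginary parts of $(F+iG)(F+iG)^*=2NI$ give
$-F^2-G^2=2NI$ and $FG=GF$. It follows that
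\[
H=\begin{pmatrix}I+F&I+G\\-I+G&I-F\end{pmatrix}
\]
has entries $\pm1$ and satisfies $H+H^T=2I$ and $HH^T=2(N+1)I$.
\end{proof}

\begin{remark}
Let $\ell\equiv3\bmod4$ be a prime power. Kline constructs a skew
Hadamard matrix $H_0$ and symmetric Hadamard matrices $H_1$, $H_2$ of
order $\ell+1$ with $H_0H_j^T=H_jH_0^T$ for $j=1,2$ and
$H_1H_2^T=-H_2H_1^T$. He uses them to multiply skew-symmetric
quaternary conference matrices, see \cite[Theorem 4]{survey} and the
paragraph following it. His construction applies to our matrix
$Q=Q_1+iQ_2$, since $Q_1$ and $Q_2$ are commuting skew-symmetric
matrices with disjoint supports and $Q_1Q_1^T+Q_2Q_2^T=m^2I$. Thus
$I\otimes H_0+Q_1\otimes H_1+Q_2\otimes H_2$ is a skew Hadamard matrix
of order $(m^2+1)(\ell+1)$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{theorem C}]
With the functions of Proposition \ref{three}, put $A=[u_2]$,
$B=[u_1]$, $C=[u_3]$ and $D=[u_0]$. These matrices have entries $\pm1$
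and row and column sums $q$, and by \eqref{eigen}
\[
AA^T+BB^T+CC^T+DD^T=4q^2I .
\]
Let $R$ and $S$ be the permutation matrices of $x\mapsto-x$ and
$x\mapsto x^q$. By the theorem of Goethals and Seidel \cite{GS}, in its
form for abelian groups \cite{WW}, this identity implies that
\[
\begin{pmatrix}
A&BR&CR&DR\\
-BR&A&D^TR&-C^TR\\
-CR&-D^TR&A&B^TR\\
-DR&C^TR&-B^TR&A
\end{pmatrix}
\]
is a Hadamard matrix. Interchange its second and third block rows. Then
negate the third and fourth block rows and the second block column, and
multiply each block on the right by $S$. This gives the Hadamard matrix
\[
H=\begin{pmatrix}
AS&-BRS&CRS&DRS\\
-CRS&D^TRS&AS&B^TRS\\
BRS&AS&-D^TRS&C^TRS\\
DRS&C^TRS&B^TRS&-AS
\end{pmatrix}.
\]
It is a variant of the propus array of \cite{SB}, in which two
conjugate blocks take the place of two equal blocks. Each block row has
three plus signs and one minus sign, so all row sums of $H$ are $2q$.

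The matrices $R$ and $S$ are commuting symmetric involutions, with
$R[f]R=[f]^T$ and $S[f]S=[f^\sigma]$ for every $f$. Hence
\[
([f]RS)^T=SR[f]^T=S[f]R=[f^\sigma]RS .
\]
By Proposition \ref{three} we have $SBS=C$ and $SDS=D$. So
transposition interchanges $BRS$ with $CRS$ and $B^TRS$ with $C^TRS$,
and it fixes $DRS$ and $D^TRS$. We also have $SAS=A^T$, so that
$(AS)^T=SA^T=AS$. Therefore $H^T=H$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{survey}
D.~\v Z.~\DJ okovi\'c, I.~S.~Kotsireas, K.~Kumar, P.~\'O~Cath\'ain and
J.~Seberry, \emph{Skew and symmetric Hadamard matrices},
arXiv:2612.12658 (2026).

\bibitem{GS}
J.~M.~Goethals and J.~J.~Seidel, \emph{A skew Hadamard matrix of order
$36$}, J. Austral. Math. Soc. \textbf{11} (1970), 343--344.

\bibitem{LMS}
K.~H.~Leung, S.~L.~Ma and B.~Schmidt, \emph{New Hadamard matrices of
order $4p^2$ obtained from Jacobi sums of order $16$}, J. Combin.
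Theory Ser. A \textbf{113} (2006), 822--838.

\bibitem{Mathon}
R.~Mathon, \emph{Symmetric conference matrices of order $pq^2+1$},
Canad. J. Math. \textbf{30} (1978), 321--331.

\bibitem{MX}
K.~Momihara and Q.~Xiang, \emph{Skew Hadamard difference families and
skew Hadamard matrices}, preprint (2018).

\bibitem{MuX}
M.~Muzychuk and Q.~Xiang, \emph{Symmetric Bush-type Hadamard matrices
of order $4m^4$ exist for all odd $m$}, Proc. Amer. Math. Soc.
\textbf{134} (2006), 2197--2204.

\bibitem{Paley}
R.~E.~A.~C.~Paley, \emph{On orthogonal matrices}, J. Math. Phys.
\textbf{12} (1933), 311--320.

\bibitem{Polhill}
J.~Polhill, \emph{Paley partial difference sets in groups of order
$n^4$ and $9n^4$ for any odd $n>1$}, J. Combin. Theory Ser. A
\textbf{117} (2010), 1027--1036.

\bibitem{RB}
K.~B.~Reid and E.~Brown, \emph{Doubly regular tournaments are
equivalent to skew Hadamard matrices}, J. Combin. Theory Ser. A
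\textbf{12} (1972), 332--338.

\bibitem{SB}
J.~Seberry and N.~A.~Balonin, \emph{Two infinite families of symmetric
Hadamard matrices}, Australas. J. Combin. \textbf{69} (2017), 349--357.

\bibitem{Sz1}
G.~Szekeres, \emph{Tournaments and Hadamard matrices}, Enseign. Math.
\textbf{15} (1969), 269--278.

\bibitem{Sz2}
G.~Szekeres, \emph{Cyclotomy and complementary difference sets}, Acta
Arith. \textbf{18} (1971), 349--353.

\bibitem{Turyn}
R.~J.~Turyn, \emph{A special class of Williamson matrices and
difference sets}, J. Combin. Theory Ser. A \textbf{36} (1984),
111--115.

\bibitem{WW}
J.~Wallis and A.~L.~Whiteman, \emph{Some classes of Hadamard matrices
with constant diagonal}, Bull. Austral. Math. Soc. \textbf{7} (1972),
233--249.

\bibitem{Wh}
A.~L.~Whiteman, \emph{An infinite family of skew Hadamard matrices},
Pacific J. Math. \textbf{38} (1971), 817--822.

\bibitem{XL1}
M.~Xia and G.~Liu, \emph{An infinite class of supplementary difference
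sets and Williamson matrices}, J. Combin. Theory Ser. A \textbf{58}
(1991), 310--317.

\bibitem{XL2}
M.~Xia and G.~Liu, \emph{A new family of supplementary difference sets
and Hadamard matrices}, J. Statist. Plann. Inference \textbf{51}
(1996), 283--291.

\bibitem{XXS}
T.~Xia, M.~Xia and J.~Seberry, \emph{Regular Hadamard matrices, maximum
excess and SBIBD}, Australas. J. Combin. \textbf{27} (2003), 263--275.

\end{thebibliography}

\end{document}
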